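# The sharp range of one-nucleus concentration in the periodic Thomas–Fermi–Dirac–von Weizsäcker model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ricaud proved that, in a fixed supercell containing $N^3$ nuclei, all electrons of the periodic TFDW model concentrate at one nucleus as the Dirac constant $c$ tends to infinity. We treat all $N$ at once. Concentration at one nucleus holds up to an explicit sharp threshold for $N^3/c$, and below this threshold there are exactly $N^3$ minimizers. Above it the electrons split into equal spherical droplets, whose number we determine. We also find the first two terms of the energy of the infinite crystal and show that an optimal period grows at least like $c^{1/3}$.

## 1. Introduction

Fix $a=c_{TF}>0$ and $\lambda>0$. Let $G_t$ be the $t\mathbb Z^3$-periodic function of mean zero with $-\Delta G_t=4\pi(\sum_{n\in t\mathbb Z^3}\delta_n-t^{-3})$. With unit nuclear charges on $\mathbb Z^3$, the TFDW energy on $\mathbb R^3/N\mathbb Z^3$ is
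$$
\mathscr E_{N,c}(w)=\int\Big(|\nabla w|^2+\tfrac35a|w|^{10/3}-\tfrac34c|w|^{8/3}-G_1|w|^2\Big)+\frac12\iint G_N(x-y)|w(x)|^2|w(y)|^2 .
$$
Let $E_N(c)$ be its minimum under the constraint $\int|w|^2=M:=\lambda N^3$. Minimizers exist and are positive up to a phase [R]. By "minimizer" we always mean a positive one. The normalization $\min G=0$ used in [R] changes the energy by a constant independent of $w$ and $c$. Put
$$
\mu=\frac{15}{64a},\qquad \rho_c=\Big(\frac{5c}{8a}\Big)^3,\qquad V=\frac{4\lambda N^3}{c\sqrt\mu}.
$$

### Best previous result

**Theorem A** (Ricaud [R, Theorems 2 and 8, Corollary 3], with Luo [Luo]). *Fix $N$. As $c\to\infty$,*
$$E_N(c)=c^2J(M)+cS(M)+o(c),\qquad J(M)>-\mu M,$$
*where $J$ and $S$ are given by variational problems on $\mathbb R^3$. Every minimizer concentrates at a single nucleus. For $c\ge c_0(N)$ there are exactly $N^3$ minimizers, which are lattice translates of each other, and $E_N(c)<N^3E_1(c)$ if $N\ge2$.*

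In [R] the exact count is conditional. It requires the mass of the ground state of $-\Delta Q+aQ^{7/3}-Q^{5/3}=-\omega Q$ to have positive derivative in $\omega$. Lewin and Rota Nodari [LRN] proved this near both ends of the frequency interval, and Luo recently proved it on the whole interval.

Theorem A gives no information on $c_0(N)$. It says nothing when $N$ grows with $c$, and it does not describe the limit $N\to\infty$ at fixed $c$.

### New results

For $\Omega\subset\mathbb R^3$, let $P(\Omega)$ be the perimeter and $D(\Omega)=\frac12\iint_{\Omega\times\Omega}|x-y|^{-1}$. A ball of volume $V$ has liquid drop energy $P+D$ equal to
$$g(V)=(36\pi)^{1/3}V^{2/3}(1+V/5).$$
The ratio $g(V)/V$ has its unique minimum $e_*=3(9\pi/5)^{1/3}$ at $V=5/2$. Define
$$
I(V)=\min_{k\ge1}k\,g(V/k),\qquad V_0=0,\qquad V_k=5\,\frac{(k+1)^{1/3}-k^{1/3}}{k^{-2/3}-(k+1)^{-2/3}} .
$$
The integer $k$ is optimal exactly when $V_{k-1}\le V\le V_k$. Numerically, $V_1\approx3.512$ and $V_2\approx6.110$.

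**Theorem 1** (exact count, sharp range). *For every $\varepsilon>0$ there is $c_\varepsilon$, independent of $N$, such that the following holds for $c\ge c_\varepsilon$.*

1. *If $V\le V_1-\varepsilon$, then $E_N(c)$ has exactly $N^3$ minimizers. They are the lattice translates of one function, which is invariant under the symmetry group of the cube.*
2. *If $V_1+\varepsilon\le V\le V_2-\varepsilon$ and $N$ is odd, there are at least $4N^3$ minimizers. Hence the constant $V_1$ in part 1 cannot be increased.*

**Theorem 2** (all supercells). *Let $N\to\infty$ and $c\to\infty$, with no relation between them, and let $w$ be minimizers. Put $\beta=(288\pi/5)^{1/3}\mu^{4/3}$.*

1. *The energy satisfies*
$$E_N(c)=-\mu c^2M+(1+o(1))\,\beta c^{5/3}M\,\frac{I(V)}{e_*V}.$$
2. *There are an integer $k$ with $kg(V/k)=(1+o(1))I(V)$ and points $X_1,\dots,X_k$ such that*
$$\Big\|w^2-\rho_c\sum_{j=1}^k\mathbf 1_{B(X_j,r)}\Big\|_{L^1}=o(M),\qquad \tfrac{4\pi}3r^3\rho_c=\frac Mk .$$
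3. *If $V$ stays bounded, each droplet is centred at a nucleus: $\operatorname{dist}(X_j,\mathbb Z^3)=o(r)$. Moreover $(X_j/N)_j$ asymptotically minimizes $\mathcal G(y)=\sum_{i<j}G_1(y_i-y_j)$.*

Thus one-nucleus concentration holds if $\limsup V<V_1$, and the drop splits if $\liminf V>V_1$.

**Corollary 3** (the infinite crystal).

1. *There is $c_0$ such that $E_N(c)<N^3E_1(c)$ for all $c\ge c_0$ and all $N\ge2$.*
2. *As $c\to\infty$, the infimum, lower limit and upper limit over $N$ of $N^{-3}E_N(c)$ all equal*
$$-\mu\lambda c^2+\beta\lambda c^{5/3}+o(c^{5/3}).$$
3. *If $N=N(c)$ attains this infimum up to $o(c^{5/3})$, then all but a vanishing fraction of the electrons lie in balls holding $(\frac58+o(1))\sqrt\mu\,c$ electrons each. In particular $\lambda N^3\ge(\frac58-o(1))\sqrt\mu\,c$.*

The constants $c_\varepsilon$ and $c_0$ are not explicit, and we do not claim that the infimum over $N$ is attained.

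### Inputs and related work

Besides Theorem A and textbook facts, we use the following result.

**Theorem B** (Chodosh–Gianocca [CG, Theorem 1.1]). *For volumes at most $V_1$, balls uniquely minimize $P+D$ at fixed volume. For larger volumes there is no minimizer.*

Both [CG] and [Luo] are 2026 preprints. The latter enters only in the case of bounded $N$ in Theorem 1.

Aguirre Salazar, Alama and Bronsard [AAB] showed that a rescaled TFDW energy on $\mathbb R^3$ $\Gamma$-converges at fixed mass to the liquid drop energy. Dilute sharp-interface models were studied in [CP, KMN, EFK, FLS]. Sections 3 and 4 adapt ideas from these works and from [FL, FKN]. Section 5 uses an iteration in the spirit of [CC].

Convergence results of this kind cannot count minimizers. The main new ingredient is Proposition 8, a quadratic stability estimate for the diffuse drop that is uniform in the sharp-interface limit. It is a diffuse analogue of Fuglede's estimate [Fu]; compare [BC, MR].

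## 2. Rescaling

Set
$$\ell=c\sqrt\mu,\quad A=\Big(\frac5{3a}\Big)^{3/2},\quad L=N\ell,\quad \delta=\frac A\ell,\quad m=\frac MA=:\frac{4\pi}3R^3 .$$
Then $\rho_c=A\ell^3$. Write $w(x)=\rho_c^{1/2}v(\ell x)$, so that $v$ lives on $\mathbb T=\mathbb R^3/L\mathbb Z^3$ and $\int v^2=m$. A direct computation gives
$$
\mathscr E_{N,c}(w)+\mu c^2M=A\ell^2F(v),\qquad F(v)=\mathcal A(v)+\delta D_{G_L}(v^2)-\frac1\ell\int G_\ell v^2. \tag{1}
$$
Here $D_K(f)=\frac12\iint K(x-y)f(x)f(y)$ and
$$\mathcal A(v)=\int|\nabla v|^2+W(v),\qquad W=p^2,\qquad p(t)=t(1-t^{2/3}).$$
We write $D$ for $D_{1/|\cdot|}$, using the geodesic distance on $\mathbb T$. The form $D_{G_L}$ is nonnegative.

We have $W''(0)=2$ and $W''(1)=8/9$, and $W''$ is locally $\frac23$-Hölder on $[0,\infty)$. Let $U$ solve $U'=-p(U)$ with $U(0)=\frac12$. It decreases from $1$ to $0$, and
$$\sigma:=2\int_0^1p=\frac14,\qquad \int U'^2=\int W(U)=\frac\sigma2,\qquad \delta m=\sigma V .$$

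On $[-t/2,t/2]^3$ we have
$$G_t(x)=|x|^{-1}+t^{-1}H(x/t),\qquad H\text{ smooth and even}. \tag{2}$$
Hardy's inequality on each cell gives, uniformly for $\ell\geq1$,
$$\|G_\ell f\|_2+\|G_Lf\|_2\lesssim\|f\|_{H^1(\mathbb T)}. \tag{3}$$

In Sections 4–7 we work along sequences with $N,c\to\infty$ and pass to subsequences freely. The constants $C$ and $\epsilon_0>0$, and those implied by $\lesssim$, are uniform along the sequence.

## 3. Two facts about liquid drops

Let $I_\gamma(t)=\inf\{P(\Omega)+\gamma D(\Omega):|\Omega|=t\}$.

**Lemma 4.** *For $\gamma>0$, $I_\gamma(t)=\gamma^{-2/3}I(\gamma t)$. Suppose that $|\Omega_n|\to t\in(0,\infty)$, $\gamma_n\to\gamma\ge0$ and $(P+\gamma_nD)(\Omega_n)\to I_\gamma(t)$. Then, along a subsequence, $\Omega_n$ differs by volume $o(1)$ from a union of $k$ disjoint balls of volume $t/k$. Here $k=1$ if $\gamma=0$, and otherwise $k$ is optimal for $I(\gamma t)$.*

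*Proof.* Order the unit lattice cubes $Q$ by decreasing $|\Omega_n\cap Q|$. Since
$$\sum_Q|\Omega_n\cap Q|^{2/3}\lesssim P(\Omega_n)+|\Omega_n|,$$
the cubes after the $i$-th carry volume $O(i^{-1/3})$. Along a subsequence, group the cubes that stay at bounded mutual distance. By BV compactness, translates of $\Omega_n$ converge locally to sets $\Omega^j$ with
$$\sum|\Omega^j|=t,\qquad\sum(P+\gamma D)(\Omega^j)\le I_\gamma(t).$$

Placing sets far apart shows that $I_\gamma$ is countably subadditive. Each nonnull $\Omega^j$ is therefore a minimizer. If $\gamma=0$, the isoperimetric inequality and strict concavity of $t^{2/3}$ leave a single ball.

If $\gamma>0$, scale to $\gamma=1$. By Theorem B the $\Omega^j$ are balls. Any two of their volumes $x^3,y^3$ minimize $g(x^3)+g(y^3)$ at fixed sum. If $x\ne y$, the condition $g'(x^3)=g'(y^3)$ gives $xy(x+y)=2$. Then $g''(x^3)+g''(y^3)$ is a positive multiple of
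$$x^{-1}+y^{-1}-x^{-4}-y^{-4}=-(x^{-2}-y^{-2})^2<0,$$
which contradicts minimality. So the balls are equal and finite in number. Applied to a minimizing sequence, this also gives the formula for $I_\gamma$. ∎

Let $\alpha(\Omega)$ be the infimum of $\|\mathbf 1_\Omega-\sum\mathbf 1_{B_j}\|_1$ over finite, possibly empty, families of balls of volume $5/2$.

**Lemma 5.** *For each $\eta>0$ there is $C_\eta$ such that every bounded set of finite perimeter satisfies*
$$\alpha(\Omega)\le\eta|\Omega|+C_\eta\big(P(\Omega)+D(\Omega)-e_*|\Omega|\big).$$

*Proof.* The bracket is nonnegative by Lemma 4, and $\alpha(\Omega)\le|\Omega|$. Suppose the claim fails among sets of volume at most $8$. Then there are such sets with $\alpha(\Omega_n)>\eta|\Omega_n|$ and $(P+D)(\Omega_n)/|\Omega_n|\to e_*$. Their volumes are bounded below by the isoperimetric inequality. Lemma 4 gives $\alpha(\Omega_n)\to0$, a contradiction.

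For general $\Omega$, minimize $\sum_i(P+D)(\Omega_i)$ over countable partitions of $\Omega$. A minimizer exists: order the pieces by volume, and use BV compactness and the bound on $\sum|\Omega_i|^{2/3}$.

No plane cut improves a piece $E$ of this partition. As in [FKN], for each unit vector $e$ and almost every $t$,
$$2\mathcal H^2(E\cap\{e\cdot x=t\})\ge\iint_{E\times E}\frac{\mathbf 1_{\{e\cdot y<t<e\cdot x\}}}{|x-y|}.$$
Integrating in $t$ and averaging in $e$ gives $2|E|\ge|E|^2/4$, so $|E|\le8$. Since $\alpha$ is countably subadditive, summing over the pieces proves the lemma. ∎

## 4. The energy and the droplets

Put $\gamma=\min(1,V)$, $t=\max(1,V)$, $s=(m/t)^{1/3}$ and $\vartheta=m/L^3$. Then
$$s\to\infty,\qquad \delta s^3=\sigma\gamma,\qquad s^3\lesssim\ell,\qquad\vartheta\to0,\qquad s^2I_\gamma(t)\asymp m/s .$$

**Proposition 6.** *We have $\min F=(1+o(1))\sigma s^2I_\gamma(t)$. If $v\ge0$ has mass $m$ and $F(v)\le(1+o(1))\min F$, then*
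$$\Big\|v^2-\sum_{j=1}^k\mathbf 1_{B(x_j,\varrho)}\Big\|_1=o(m),\qquad \varrho=Rk^{-1/3}, \tag{4}$$
*for some points $x_j$ and some $k$ with $kg(V/k)=(1+o(1))I(V)$. If $V$ is bounded, then $|x_i-x_j|/R\to\infty$ for $i\neq j$.*

This proves parts 1 and 2 of Theorem 2. Indeed, $M=\sigma\ell V$ and $A^{1/3}=\frac83\sqrt\mu$, so
$$A\ell^2\sigma s^2I_\gamma(t)=A^{1/3}\sigma^{2/3}\ell^{5/3}M\frac{I(V)}V=\beta c^{5/3}M\frac{I(V)}{e_*V}.$$

*Proof.* By (3), the nuclear term is $O(\ell^{-1}(\mathcal A(v)+m))=o(\mathcal A(v)+m/s)$. It is negligible throughout this proof.

*Upper bound.* Take $k$ optimal for $I(V)$, so that $\varrho\asymp s$. Truncate and slightly shift the profile $U(|x|-\varrho)$. This gives a radial $u$ supported in $B_{2\varrho}$ with
$$\int u^2=m/k,\qquad \mathcal A(u)=(1+o(1))\sigma P(B_\varrho),\qquad D(u^2)=(1+o(1))D(B_\varrho).$$
By (2), $D_{G_L}(u^2)=(1+o(1))D(u^2)$.

Let $n=\lceil k^{1/3}\rceil$ and place $k$ copies of $u$ on the grid $(L/n)\mathbb Z^3$ in $\mathbb T$. Its spacing is much larger than $s$. Since $\Delta G_L=4\pi L^{-3}$ away from the pole, two copies have interaction
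$$\delta(m/k)^2\big[G_L(x_i-x_j)+O(s^2L^{-3})\big].$$
The grid translates of $G_L$ sum to $G_{L/n}$. So the sum of $G_L$ over the nonzero grid points is $(n-1)H(0)/L$. Averaging over $k$-element subsets, we find one with $\sum_{i\ne j}G_L(x_i-x_j)\le Ckn/L$. Its total interaction is at most $Cks^2(\vartheta^{1/3}+\vartheta)=o(m/s)$.

*Lower bound.* Let $F(v)\lesssim m/s$, so that $\mathcal A(v)\lesssim m/s$. For levels $l\in[\tau,1-\tau]$ we have $|v^2-\mathbf 1_{\{v>l\}}|\le C_\tau v\sqrt{W(v)}$. Hence
$$\|v^2-\mathbf 1_{\{v>l\}}\|_1\le C_\tau ms^{-1/2}.$$
The coarea formula gives $\mathcal A(v)\ge\int_0^12p(l)P(\{v>l\})\,dl$. Let $\tau\to0$ slowly, choose a good level, and rescale by $s$. For $\rho(x)=v(sx)^2$ we obtain a set $\Omega$ in the torus of side $L/s$ with
$$\|\rho-\mathbf 1_\Omega\|_1=o(t),\qquad\sigma s^2P(\Omega)\le(1+o(1))\mathcal A(v).$$

Choose $T\to\infty$ with $L/(sT)\in\mathbb N$, so slowly that $T^4\vartheta\to0$ and $T^2\|\rho-\mathbf 1_\Omega\|_1=o(t)$. Tile the torus by cubes $Q$ of side $T$. By averaging over translations of the tiling, we may assume
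$$\sum_QP(\Omega\cap Q)\le P(\Omega)+6|\Omega|/T .$$

Let $K$ be the periodization of $e^{-|x|/T^2}/|x|$. Comparing Fourier coefficients gives
$$D_{G_{L/s}}(\rho)\ge D_K(\rho)-2\pi T^4\vartheta t.$$
Since $K\ge0$, we may discard interactions between different cubes and replace $\rho$ by $\min(\rho,\mathbf 1_\Omega)$. This gives
$$D_K(\rho)\ge(1-2/T)\sum_QD(\Omega\cap Q)-CT^2\|\rho-\mathbf 1_\Omega\|_1 .$$
Altogether,
$$F(v)\ge\sigma s^2\Big[\sum_Q(P+\gamma D)(\Omega\cap Q)-o(t)\Big].$$
Regard the pieces as subsets of $\mathbb R^3$. The sum is at least $I_\gamma(|\Omega|)=(1+o(1))I_\gamma(t)$, which proves the energy formula.

*Structure.* If $V\to\infty$, the sum is $(e_*+o(1))|\Omega|$. Lemma 5, summed over $Q$, gives (4) with $V/k\to5/2$, after a negligible change of radius.

If $V$ is bounded, place the pieces far apart, apply Lemma 4, and move the balls back with their pieces. This gives (4). Suppose two rescaled centres stayed at bounded distance. Then $k\ge2$, so $\gamma=1$. Lower semicontinuity would give $P(\Omega)\ge kP(B)-o(1)$ and $D_K(\rho)\ge kD(B)+\epsilon_0$, where $|B|=t/k$. This contradicts the upper bound. ∎

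## 5. Pointwise bounds and location of the droplets

From now on $V\to V_\infty<\infty$ and $k$ is constant. Thus
$$R\asymp N\to\infty,\qquad\delta\asymp\ell^{-1}\lesssim R^{-3},\qquad L\asymp R\ell .$$
Put $d(x)=\min_j|x-x_j|$. We say that $u$ satisfies (P) if, for some sequence $\eta\to0$,
$$
\begin{gathered}
0\le u\le1+\eta,\qquad u\ge1-\eta\ \text{ on }\{d\le(1-\eta)\varrho\},\\
u\le\eta\, e^{-(d-(1+\eta)\varrho)/2}\ \text{ on }\{d\ge(1+\eta)\varrho\}.
\end{gathered}\tag{P}
$$
We write (P$_0$) for the case $k=1$, $x_1=0$.

When $V_\infty<V_1$ we also need a radial comparison function. Let $q\ge0$ minimize
$$F_1(u)=\mathcal A(u)+\delta D(u^2)-\frac1\ell\int\frac{u^2}{|x|}$$
among radial $u\in H^1_0(B_{R^2})$ of mass $m$. It exists by the direct method and is positive in $B_{R^2}$, where it solves
$$-\Delta q+\tfrac12W'(q)+\Phi q=0,\qquad\Phi=\delta\,|x|^{-1}*q^2-\frac1{\ell|x|}-\nu. \tag{5}$$

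Since $R^2\ll\ell$, we can view $q$ as a function on $\mathbb T$, and $F(q)=F_1(q)+o(1)$ by (2). Comparison with the trial function of Section 4 shows that Proposition 6 applies to $q$. By symmetry, (4) holds with $k=1$ and $x_1=0$.

**Lemma 7.** *Minimizers $v$ of $F$ satisfy (P), and $\|v\|_{H^2(B(x,1))}\lesssim\|v\|_{L^2(B(x,2))}$ for all $x$. The function $q$ satisfies (P$_0$), and*
$$\nu=O(1/R),\qquad\mathcal A(q)=(4\pi\sigma+o(1))R^2 .$$

*Proof.* *Step 1: a priori bounds.* The minimizer solves
$$-\Delta v+\tfrac12W'(v)+\Phi_vv=0,\qquad\Phi_v=\delta G_L*v^2-\ell^{-1}G_\ell-\nu_v.$$
Test with $v$. Since $\mathcal A(v)\lesssim R^2$ and $|vW'(v)|\lesssim W(v)+v\sqrt{W(v)}$, we get $\nu_v=O(R^{-1/2})$. As $G_L\ge-C/L$, it follows that $\Phi_v\ge-o(1)-\ell^{-1}|G_\ell|$.

Now test with $\chi^6v$, where $\chi$ is a cutoff at unit scale. Using (3),
$$\int\chi^6v^{10/3}\lesssim\int\chi^4v^2\lesssim\Big(\int\chi^6v^{10/3}\Big)^{3/5}.$$
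Also $-\Delta v\le(C+|G_\ell|)v$, with $G_\ell$ uniformly locally in $L^2$. The subsolution estimate gives
$$\sup_{B(x,1)}v\lesssim\|v\|_{L^2(B(x,2))}\lesssim1. \tag{6}$$
Hence $\delta|G_L|*v^2\lesssim1/R$. So $\Phi_v\to0$ uniformly locally in $L^2$, and also as a quadratic form on $H^1$. Elliptic regularity gives the $H^2$ estimate and a uniform $C^{1/2}$ bound.

*Step 2: almost minimality.* We claim that there is a constant $\Lambda>0$ such that
$$\mathcal A(v)\le\mathcal A(u)+\frac\Lambda R\|u^2-v^2\|_1+o(1) \tag{7}$$
whenever $0\le u\le\max(1,\|v\|_\infty)$ and $\|u^2-v^2\|_1=o(R^3)$.

We may assume $\mathcal A(u)\le\mathcal A(v)$. Put $F_0(u)=\mathcal A(u)+\delta D(u^2)$. We have $\delta m^2/L\lesssim1/R$. Integrating separately inside and outside the balls, and using (3) and (4),
$$\ell^{-1}\int|G_\ell|u^2\lesssim\ell^{-1}\big(R^2+o(R^{3/2})\|u\|_{H^1}\big)=o(1).$$
Thus $F(u)=F_0(u)+o(1)$.

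Let $\Gamma_t(x)=x+t\chi(\frac{x-x_1}R)(x-x_1)$, where $\chi$ is now radial, equal to $1$ on $B_2$ and supported in $B_3$. For $t=o(1)$, the mass of $u\circ\Gamma_t^{-1}$ has derivative $3m/k+o(R^3)$. It therefore equals $m$ for some $|t|\lesssim R^{-3}\|u^2-v^2\|_1$. Since $\Gamma_t$ is $(1+C|t|)$-bi-Lipschitz, minimality gives
$$F_0(v)\le(1+C|t|)F_0(u)+o(1).$$
Finally $F_0(u)\lesssim R^2$ and $\delta|D(u^2)-D(v^2)|\lesssim R^{-1}\|u^2-v^2\|_1$. This proves (7).

*Step 3: iteration.* We treat the exterior and the interior of the droplets together.

* Exterior: put $z=v$, $\Theta(z)=W(z)-\Lambda z^2/R$ and $S_n=\{d>\varrho+n\}$.
* Interior: let $t_R=1-O(1/R)$ be the local minimum point of $\widetilde W(t)=W(t)+\Lambda t^2/R$ near $1$. Put $z=(t_R-v)_+$, $\Theta(z)=\widetilde W(t_R-z)-\widetilde W(t_R)$ and $S_n=\{d<\varrho-n\}$.

In both cases, on the relevant bounded range,
$$\epsilon_0z^2\mathbf 1_{\{z\le1/2\}}-Cz^2/R\le\Theta(z)\le Cz^2.$$
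Let $y_n=\int_{S_n}z^2$. Then $y_0=o(R^3)$ by (4).

Take uniformly Lipschitz cutoffs with $\chi^2+\bar\chi^2=1$, $\bar\chi=1$ on $S_{n+1}$ and $\bar\chi=0$ outside $S_n$. Put $\mathcal B(z)=\int_{S_n}|\nabla z|^2+\Theta(z)$. Apply (7) to $u=\chi v$ in the exterior case and to $u=v+(1-\chi)z$ in the interior case. Either way, $\mathcal B(z)\le\mathcal B(\chi z)+o(1)$. The IMS localization formula then yields
$$\mathcal B(\bar\chi z)\le C(y_n-y_{n+1})+o(1).$$

Let $f=\bar\chi z$ and $\psi(y)=\min(y,y^{2/3})$. Apply the coarea formula and the isoperimetric inequality to the levels in $[\frac14,\frac12]$. Since $f$ is bounded,
$$\int|\nabla f|^2+\int_{\{f\le1/2\}}f^2\gtrsim|\{f>\tfrac12\}|^{2/3}+\int_{\{f\le1/2\}}f^2\gtrsim\psi(y_{n+1}).$$
The function $\psi$ is 1-Lipschitz and $y_n/R=o(\psi(y_n))$. We conclude, uniformly in $n$, that
$$\psi(y_n)\le C(y_n-y_{n+1})+o(1).$$
While $y_n\ge1$, the quantity $y_n^{1/3}$ drops by a fixed amount at each step. Afterwards $y_n$ decays geometrically down to $o(1)$. So $y_n=o(1)$ for some $n=o(R)$.

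*Step 4: conclusion.* The interior estimate and the Hölder bound give the lower bound in (P). The exterior estimate and (6) give $v=o(1)$ on $\{d\ge d_1\}$, where $d_1=\varrho+n+2$. There $W'(v)/(2v)=1+o(1)$.

Test the equation with $\phi^2v$, where $\phi=\min(1,(d-d_1)_+)\,e^{(d-d_1)/2}$. This gives
$$(1-o(1))\int\phi^2v^2\le\int|\nabla\phi|^2v^2\le\tfrac14\int\phi^2v^2+Cy_n .$$
Together with (6), this is the exponential bound in (P).

If $\max v\ge1+\epsilon_0$, translates of $v$ would converge to a solution of $\Delta v=\frac12W'(v)$ attaining a maximum above $1$. This is impossible because $W'>0$ there. So (P) holds.

The same proof applies to $q$, because all the competitors are then radial and $q$, extended by zero, is a subsolution. Differentiating $F_1(q\circ\Gamma_t^{-1})$ at $t=0$ gives $|\nu|R^3\lesssim R^2$. The value of $\mathcal A(q)$ follows from Proposition 6, since $D(q^2)=(1+o(1))D(B_R)$. ∎

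**Proof of Theorem 2, part 3.** The function $\mathcal N(t)=\int_{B_1}|x+te_1|^{-1}dx$ is strictly decreasing for $t\geq0$.

Suppose $k\ge2$, so that $\ell\asymp R^3$. Cut $v$ off between distances $2R$ and $3R$ from each centre. Move the $j$-th piece from $x_j$ to $y_j$, where $|y_i-y_j|\gg R$, and renormalize the mass. By Lemma 7, cutting and renormalizing cause only exponentially small errors. If $k=1$, simply translate $v$.

By (2) and (P), the energy of the new function is
$$
C_v+\frac{\delta m^2}{k^2L}\Big[(1+o(1))\,\mathcal G\Big(\frac yL\Big)+o(1)\Big]-\frac{\varrho^2}\ell\Big[\sum_j\mathcal N\Big(\frac{\operatorname{dist}(y_j,\ell\mathbb Z^3)}\varrho\Big)+o(1)\Big].
$$
Here $C_v$ does not depend on $y$, and the middle term is absent for $k=1$. The same formula with $y=x$ gives $F(v)$. For $k\ge2$, both prefactors are of order $1/R$.

Since $\ell/L\to0$, we can choose $y_j\in\ell\mathbb Z^3$ with $y/L$ converging to a minimizer of $\mathcal G$. This choice optimizes both brackets at once. By minimality of $v$, the points $x_j$ must also optimize both asymptotically. As $X_j=x_j/\ell$ and $r=\varrho/\ell$, this is the claim. ∎

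## 6. Uniform stability of the diffuse drop

In this section and the next, $V_\infty<V_1$. In particular $V_\infty<4$. Put
$$\mathcal J(u)=\mathcal A(u)+\int\Phi u^2,\qquad\mathbf n(x)=(1,x/|x|)\in\mathbb R^4.$$

**Proposition 8.** *Fix the sequence $\eta\to0$ in (P$_0$). Far enough along the sequence, every $u\in H^1_0(B_{R^2})$ satisfying (P$_0$) obeys*
$$\mathcal J(u)-\mathcal J(q)+\frac C{R^4}\Big|\int\mathbf n\,(u^2-q^2)\Big|^2\ge\frac{\epsilon_0}{R^2}\|u-q\|_{H^1}^2. \tag{8}$$
*Moreover, for all $\varphi\in H^1_0(B_{R^2})$,*
$$\int|\nabla\varphi|^2+\big(\tfrac12W''(q)+\Phi\big)\varphi^2+\frac C{R^4}\Big|\int\mathbf n\,q\varphi\Big|^2\ge\frac{\epsilon_0}{R^2}\|\varphi\|_{H^1}^2. \tag{9}$$

*Proof.* Enlarge $\eta$ so that $\eta R\to\infty$ and $q$ satisfies (P$_0$) with $\eta/2$. Then (9) follows from (8) by taking $u=q+t\varphi$ with $\varphi\in C_c^\infty(B_{R^2})$, letting $t\to0$, and using density.

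To prove (8), we consider the rays $f(r)=u(r\theta)$, $\theta\in S^2$. For functions on $(0,R^2)$ write
$$\|f\|^2=\int f^2r^2dr,\qquad\mathcal A_1(f)=\int(f'^2+W(f))r^2dr,\qquad e(f)=\mathcal A_1(f)+\int\Phi f^2r^2dr.$$
With $T(\theta)=\int|\nabla_\theta u|^2dr$, we have $\mathcal J(u)=\int_{S^2}(e(f)+T)$.

Let $\Psi(t)=\frac2\sigma\int_0^tp$, so that $\Psi(1)=1$. We measure the displacement of the interface on a ray in two ways:
$$h=\int_{R/2}^{3R/2}\big(\Psi(f)-\Psi(q)\big)dr,\qquad b=R^{-2}\int(f^2-q^2)r^2dr .$$
By (P$_0$), $|h|+|b|=o(R)$ uniformly.

Put $\kappa=\sigma(1+V_\infty/2)$. Since $V_\infty<4$, we can fix $\kappa'$ with $\kappa<\kappa'<3\sigma$. Define
$$Y=e(f)-e(q)+\kappa'h^2.$$
Steps 1–4 show that on almost every ray
$$Y\gtrsim R^{-2}\|f-q\|^2,\qquad|h-b|^2\le o(1)\,Y. \tag{10}$$
Call a ray *good* if $\mathcal A_1(f)\le(\sigma+\tau)R^2$ and *bad* otherwise, where $\tau>0$ is a small constant. Choose $r_f=R+o(R)$ with $f(r_f)=\frac12$.

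*Step 1: good rays are close to $U$.* There is a function $\omega(\tau)$, tending to $0$ with $\tau$, such that good rays satisfy
$$\|f-U(\cdot-r_f)\|_\infty+\Big|\int_{R/2}^{3R/2}W(f)\,dr-\frac\sigma2\Big|\le\omega(\tau)+o(1). \tag{11}$$
To see this, note that on the interval $|r-R|\le2\eta R$,
$$\int(f'^2+W(f))\,dr=\int(f'+p(f))^2dr+\sigma+o(1).$$
The left side is at most $\sigma+\tau+o(1)$. Along any sequence of good rays with $\tau\to0$, we therefore have $f(r_f+\cdot)\to U$ in $H^1_{\rm loc}$.

The limit uses up the energy $\sigma$. So the energy remaining in $[R/2,3R/2]$ outside a large fixed neighbourhood of $r_f$ is small. This remainder dominates $\int2|p(f)||f'|$, so $f$ stays near $1$ to the left and near $0$ to the right. With (P$_0$), this proves (11).

By Lemma 7, $q$ is good for every $\tau$. Thus $q(r_q+\cdot)\to U$ uniformly and in $H^1_{\rm loc}$.

*Step 2: the cost of shifting $q$.* By Newton's theorem,
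$$r^2\Phi'(r)=\ell^{-1}-\delta\int_{B_r}q^2 .$$
This is bounded, and equals $-\sigma V_\infty+o(1)$ for $r=R+o(R)$. Also $|\Phi|\lesssim R^{-1}+(\ell r)^{-1}$. The derivative $y=q'$ solves
$$-y''-\tfrac2ry'+\big(\tfrac2{r^2}+\tfrac12W''(q)+\Phi\big)y=-\Phi'q .$$
On $[R/8,2R]$, $y$ is bounded by (5), and the coefficient of $y$ exceeds $1/3$ when $|r-r_q|\ge C$. We apply the maximum principle with the barrier
$$C\big(e^{-|r-r_q|/2}+e^{-(r-R/8)/2}+e^{-(2R-r)/2}+R^{-2}\big).$$
Together with the equation for $y$, this gives
$$|q'|+|q''|+|q'''|\lesssim e^{-|r-r_q|/2}+R^{-2}\quad\text{on }[R/4,7R/4]. \tag{12}$$

Let $\chi$ be a cutoff at scale $R$, equal to $1$ on $[3R/4,5R/4]$ and supported in $(R/2,3R/2)$. For a shift $s=o(R)$, define
$$q_s(r)=q(r)+\chi(r)\big(q(r-s)-q(r)\big),\qquad\mathcal R_s=-q_s''-\tfrac2rq_s'+\tfrac12W'(q_s)+\Phi q_s .$$
On $[3R/4,5R/4]$, equation (5) gives
$$\mathcal R_s=\Big(\frac2{r-s}-\frac2r\Big)q'(r-s)+\big(\Phi(r)-\Phi(r-s)\big)q(r-s).$$
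Elsewhere, (12) shows that $q_s-q=O(|s|R^{-2})$ in $C^2$. Hence $|\mathcal R_s|\lesssim|s|R^{-2}$, with support in $[R/2,3R/2]$, and $\|\mathcal R_s\|\lesssim|s|R^{-1/2}$.

Now $\frac d{ds}e(q_s)=-2\int\mathcal R_s\,\chi\,q'(r-s)\,r^2dr$. By (12), the region $|r-s-r_q|>\sqrt R$ contributes $o(|s|)$. Dominated convergence on the remaining region gives
$$\frac d{ds}e(q_s)=-2s\Big(\int\big(2U'^2-\sigma V_\infty UU'\big)+o(1)\Big)=-2(\kappa+o(1))s.$$
In the same way, $\frac d{ds}h(q_s)$ and $\frac d{ds}b(q_s)$ both equal $1+o(1)$. Integrating in $s$,
$$e(q_s)-e(q)=-(\kappa+o(1))s^2,\qquad h(q_s)=s+o(|s|),\qquad b(q_s)=s+o(|s|). \tag{13}$$
Also $\|q_s-q\|\lesssim R|s|$.

*Step 3: proof of (10) on good rays.* Take $s=r_f-r_q$ and $\varphi=f-q_s$, so that $\varphi(r_f)=0$. Then
$$e(f)-e(q_s)=2\int\mathcal R_s\varphi\,r^2dr+X,$$
where
$$X=\int\big[\varphi'^2+W(f)-W(q_s)-W'(q_s)\varphi+\Phi\varphi^2\big]r^2dr .$$

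The operator $-\partial_r^2+\frac12W''(U)$ on $\mathbb R$ has the positive zero mode $-U'$ and essential spectrum $[\frac49,\infty)$. Its form is therefore $H^1$-coercive on functions vanishing at $0$.

Apply this, translated to $r_f$, to the function $r\varphi$ extended by zero. Note that $\int\varphi'^2r^2=\int((r\varphi)')^2$. Both $f$ and $q_s$ are uniformly close to $U(\cdot-r_f)$ by (11), and $\Phi=o(1)$ as a form. So $X\gtrsim\|\varphi\|^2$ for small $\tau$. With (13) and the bound on $\|\mathcal R_s\|$,
$$e(f)-e(q)\ge-(\kappa+o(1))s^2+\epsilon_0\|\varphi\|^2 .$$

By Cauchy–Schwarz, replacing $q_s$ by $f$ changes $h$ and $b$ by $O(R^{-1/2}\|\varphi\|)$. Thus both equal $s+o(|s|+\|\varphi\|)$. Since $\kappa'>\kappa$, we get $Y\gtrsim s^2+\|\varphi\|^2$, and (10) follows.

*Step 4: proof of (10) on bad rays.* By (P$_0$), $\int|\Phi||f^2-q^2|r^2dr=o(R^2)$. Since $\mathcal A_1(q)=(\sigma+o(1))R^2$, a bad ray satisfies
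$$Y\gtrsim\mathcal A_1(f)\gtrsim R^2, \tag{14}$$
with constants depending on $\tau$. As $\|f-q\|^2=o(R^3)$ and $|h|+|b|=o(R)$, (10) follows.

*Step 5: the angular energy.* We have $h\in H^1(S^2)$, and Cauchy–Schwarz gives
$$|\nabla h|^2\le\frac4{\sigma^2}\Big(\int_{R/2}^{3R/2}W(f)\,dr\Big)T .$$
On good rays, (11) gives $|\nabla h|^2\le(2/\sigma+C\omega(\tau)+o(1))T$. On bad rays, (14) gives $|\nabla h|\lesssim(Y+T)/R$.

Let $\Pi$ project onto the spherical harmonics of degree at most $1$. Put $h^\perp=h-\Pi h$ and solve $-\Delta_{S^2}\psi=h^\perp$. Then
$$\|\nabla\psi\|_2\le6^{-1/2}\|h^\perp\|_2,\qquad\|\nabla\psi\|_\infty\lesssim\|h\|_\infty=o(R).$$
Split $\|h^\perp\|_2^2=\int\nabla\psi\cdot\nabla h$ into good and bad rays and use Young's inequality:
$$
\begin{aligned}
\|h^\perp\|_2^2&\le\frac16\int_{\rm good}|\nabla h|^2+o(R)\int_{\rm bad}|\nabla h|\\
&\le\Big(\frac1{3\sigma}+C\omega(\tau)+o(1)\Big)\int_{S^2}(Y+T).
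\end{aligned}
$$
The constant multiplying $\omega(\tau)$ is absolute. By (10), $\|\Pi h\|_2^2\le2\|\Pi b\|_2^2+o(1)\int Y$. Since $\kappa'<3\sigma$, fixing $\tau$ small gives
$$\mathcal J(u)-\mathcal J(q)=\int_{S^2}(Y+T)-\kappa'\|h\|_2^2\ge\epsilon_0\int_{S^2}Y-2\kappa'\|\Pi b\|_2^2 .$$

Here $\|\Pi b\|_2^2\lesssim R^{-4}|\int\mathbf n(u^2-q^2)|^2$. By (10), this proves (8) with the $L^2$ norm on the right. Finally, (5) and the boundedness of $W''$ on $[0,2]$ give
$$\mathcal J(u)-\mathcal J(q)\ge\tfrac12\|\nabla(u-q)\|_2^2-C\|u-q\|_2^2,$$
which upgrades the norm to $H^1$. ∎

## 7. One minimizer per nucleus

**Proposition 9.** *Let $V_\infty<V_1$, and let $v_1,v_2$ be minimizers of $F$ whose droplets are centred within $o(R)$ of the origin. Then eventually $v_1=v_2$.*

*Proof.* Translations cost only $O(\ell^{-1})$ per squared unit length, so we treat the position as a separate variable. Put
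$$Z_u(y)=\int G_\ell(x+y)u(x)^2dx,\qquad F^y(u)=\mathcal A(u)+\delta D_{G_L}(u^2)-\ell^{-1}Z_u(y).$$
Thus $F^y(u)=F(u(\cdot-y))$. The function $Z_q$ is even. Newton's theorem, (P$_0$) and (2) give
$$\nabla^2Z_q=-\tfrac{4\pi}3\,\mathrm{Id}+o(1)\quad\text{uniformly on }B_{R/2}. \tag{15}$$

If $u$ satisfies (P$_0$) and $|y|\le R$, then $u|\nabla G_\ell(\cdot+y)|$ is bounded in $L^{4/3}+L^2$. Indeed, $|x|^{-2}$ lies in this space, and $u$ is exponentially small in all other cells. For two such functions it follows that
$$|\nabla Z_u-\nabla Z_{\tilde u}|\lesssim\|u-\tilde u\|_{H^1}\quad\text{on }B_R. \tag{16}$$

*Step 1: centring.* Let $v$ be either minimizer, and let $\xi$ minimize
$$y\mapsto\int\min(|x-y|,3R)\,v(x)^2dx .$$
With $\mathbf 1_{B_R}$ in place of $v^2$, the unique minimum point would be $0$. So $\xi=o(R)$ by (4). The function $u=v(\cdot+\xi)$ satisfies (P$_0$), and
$$\int u^2=m,\qquad\int_{B_{3R}}\frac x{|x|}u^2=0. \tag{17}$$
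The pair $(u,\xi)$ minimizes $F^y(u)$ jointly. In particular $\nabla Z_u(\xi)=0$.

*Step 2: $u$ is very close to $q$.* Take cutoffs with $\zeta^2+\bar\zeta^2=1$ and gradients $O(R^{-2})$, where $\zeta=1$ on $B_{R^2/4}$ and $\zeta=0$ outside $B_{R^2/2}$. Let $\hat u$ be $\zeta u$ normalized to mass $m$.

By Lemma 7, replacing $u$ by $\hat u$ causes errors $O(e^{-R})$, both in $H^1$ and in energy. Also $\int\mathbf n(\hat u^2-q^2)=O(e^{-R})$. Put $d_*=\|\hat u-q\|_{H^1}$. Positivity of the Coulomb form on $\mathbb R^3$ and (8) give
$$F_1(\hat u)-F_1(q)=\mathcal J(\hat u)-\mathcal J(q)+\delta D(\hat u^2-q^2)\ge\epsilon_0R^{-2}d_*^2-Ce^{-R}.$$

We next compare $F$ with $F_1$ through (2). The terms containing $H(0)$ depend only on the mass, and $|H(x)-H(0)|\lesssim|x|^2$. Since $\||x|^2(\hat u+q)\|_2\lesssim R^{7/2}$ and $\delta m/L^3\lesssim\ell^{-4}$,
$$|(F-F_1)(\hat u)-(F-F_1)(q)|\lesssim\ell^{-4}R^{7/2}d_*\lesssim R^{-8}d_* .$$
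By (15) and (16),
$$Z_{\hat u}(\xi)-Z_{\hat u}(0)\le-|\xi|^2+C|\xi|d_*\le Cd_*^2 .$$
Inserting these three bounds in $F^\xi(u)\le F(q)$ gives
$$R^{-2}d_*^2\lesssim\ell^{-1}d_*^2+R^{-8}d_*+e^{-R}.$$
As $\ell^{-1}\lesssim R^{-3}$, we get $d_*\lesssim R^{-6}$. Then $\nabla Z_u(\xi)=0$, (15) and (16) give
$$\|u-q\|_{H^1}+|\xi|\lesssim R^{-6}. \tag{18}$$

*Step 3: concavity of $Z_u$.* We have
$$\nabla^2(Z_u-Z_q)(y)=-2\int\nabla G_\ell(x+y)\otimes\big[u\nabla(u-q)+(u-q)\nabla q\big]dx .$$
By the radial equation (5), $\nabla q$ is bounded. It is also supported in $\overline{B_{R^2}}$. So for $|y|\le1$ the right side is bounded by a constant times the $L^2\cap L^4$ norms of $u-q$ and $\nabla(u-q)$.

Lemma 7 gives $\|u\|_{H^2}\lesssim R^{3/2}$, hence $\|\nabla(u-q)\|_6\lesssim R^{3/2}$. Interpolating with (18) gives $\|\nabla(u-q)\|_4\lesssim R^{-3/8}$. All these norms therefore tend to zero, and by (15),
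$$\nabla^2Z_u\le-2\,\mathrm{Id}\quad\text{on }B_1. \tag{19}$$

*Step 4: comparison.* Let $(u_i,\xi_i)$ correspond to $v_i$, and put $\varphi=u_2-u_1$. Let $\Phi_1$ be the potential in the equation for $u_1$, multiplier included. That equation and $D_{G_L}\ge0$ give
$$F^{\xi_1}(u_2)-F^{\xi_1}(u_1)\ge\int|\nabla\varphi|^2+W(u_2)-W(u_1)-W'(u_1)\varphi+\Phi_1\varphi^2 .$$
We make three changes on the right, each with error $O(R^{-3})\|\varphi\|_{H^1}^2$.

* Replace the terms in $W$ by $\frac12W''(q)\varphi^2$. This uses the Hölder continuity of $W''$ and $\big\||u_i-q|^{2/3}\big\|_3\lesssim R^{-4}$.
* Localize the resulting form to $\zeta\varphi$ and $\bar\zeta\varphi$ by the IMS formula.
* Replace $\Phi_1$ by $\Phi$ in the part containing $\zeta\varphi$. Both nuclear potentials are $O(\ell^{-1})$ as forms. The electronic potentials differ on $B_{R^2}$ by $O(\delta m/L+\delta R^{3/2}\|u_1-q\|_{H^1})=O(R^{-4})$. Testing the two equations with $u_1$ and $q$ and using (18) shows that the multipliers differ by $O(R^{-3})$.

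On the support of $\bar\zeta$ we have $W''(q)=2+o(1)$, and $\Phi_1=o(1)$ as a form. That part is thus $H^1$-coercive.

For the other part we use (9). Subtracting the identities (17) for $u_1$ and $u_2$, and using (18), gives
$$\Big|\int\mathbf n\,q\,\zeta\varphi\Big|\lesssim R^{-6}\|\varphi\|_2,$$
so the extra term in (9) is negligible. Therefore
$$F^{\xi_1}(u_2)-F^{\xi_1}(u_1)\ge\epsilon_0R^{-2}\|\varphi\|_{H^1}^2 .$$

By (16), (19) and $\nabla Z_{u_1}(\xi_1)=0$,
$$Z_{u_2}(\xi_2)-Z_{u_2}(\xi_1)\le-|\xi_2-\xi_1|^2+C|\xi_2-\xi_1|\,\|\varphi\|_{H^1}.$$
Combining the last two estimates,
$$0=F^{\xi_2}(u_2)-F^{\xi_1}(u_1)\ge\Big(\frac{\epsilon_0}{R^2}-\frac C\ell\Big)\|\varphi\|_{H^1}^2+\frac{|\xi_2-\xi_1|^2}{2\ell}.$$
Since $\ell\gtrsim R^3$, this forces $\varphi=0$ and $\xi_1=\xi_2$. ∎

## 8. Proofs of Theorem 1 and Corollary 3

**Theorem 1, part 1.** Suppose the claim fails along a sequence with $c\to\infty$ and $V\to V_\infty<V_1$. We may assume that $N$ is constant or tends to infinity.

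In the first case, Theorem A gives exactly one minimizer at each nucleus. In the second case, Theorem 2 shows that every minimizer is a single droplet centred at a nucleus, with radius tending to zero. Its $N^3$ lattice translates are distinct minimizers, and Proposition 9 shows that there are no others.

In both cases the symmetries of the cube fix the unique minimizer centred at the origin. So the claim holds along the sequence, a contradiction.

**Theorem 1, part 2.** Here $c\to\infty$ forces $N\to\infty$, and Theorem 2 applies with $k=2$. We have
$$G_1(x)=4\pi\int_0^\infty\big(K_t(x_1)K_t(x_2)K_t(x_3)-1\big)\,dt,$$
where $K_t$ is the heat kernel of $\mathbb R/\mathbb Z$. This kernel is positive and has its unique minimum at $\frac12$. So $G_1$ has its unique minimum at $(\frac12,\frac12,\frac12)$.

The two occupied nuclei therefore differ by a vector $z\in(\mathbb Z/N\mathbb Z)^3$ with $z/N\to(\frac12,\frac12,\frac12)$. For large odd $N$, the eight vectors $(\pm z_1,\pm z_2,\pm z_3)$ are distinct modulo $N$. Reflections and lattice translations then produce minimizers occupying $8N^3/2$ distinct unordered pairs of nuclei. ∎

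**Corollary 3.** Put $\Delta_N(c)=N^{-3}E_N(c)+\mu\lambda c^2$. For bounded $N$, Theorem A gives $\Delta_N(c)\gtrsim c^2$. For $N,c\to\infty$, Theorem 2 gives
$$\Delta_N(c)=(1+o(1))\,\beta\lambda c^{5/3}\frac{I(V)}{e_*V}=O(c^{5/3}+c^2/N)=o(c^2). \tag{20}$$

A sequence of counterexamples to part 1 would contradict Theorem A if $N$ is bounded, and would contradict (20) if $N\to\infty$.

For part 2, note that $I(V)\ge e_*V$ and that $I(V)/V\to e_*$ as $V\to\infty$. For the upper and lower limits, apply (20) to some $N(c)\ge c$ realizing the limit up to an error of $1$. For the infimum, an almost optimal $N(c)$ must tend to infinity, and (20) gives the matching lower bound.

In part 3, $N\to\infty$ and $I(V)/V\to e_*$. The integer $k$ of Theorem 2 then satisfies $g(V/k)/(V/k)\to e_*$, so $V/k\to5/2$. Hence $M/k=\ell V/(4k)=(\frac58+o(1))\sqrt\mu\,c$. ∎
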